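\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,a4}

\newcommand{\R}{\mathbb R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cP}{\mathcal P}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Ima}{Im}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\newtheorem{theorem}{THEOREM}
\newtheorem{lemma}{LEMMA}
\newtheorem{corollary}{COROLLARY}
\newcommand{\pf}{\noindent{\bf Proof.} }
\newcommand{\qed}{\hfill$\square$\medskip}

\begin{document}

\begin{center}
{\Large\bf GENERALIZED COHOMOLOGY IN ALL DEGREES}

\vspace{3mm}

{\Large\bf FOR TENSOR FIELDS}

\vspace{3mm}

{\Large\bf OF ARBITRARY YOUNG SYMMETRY TYPE}

\vspace{8mm}

Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We compute in every degree the generalized cohomology of the $N$-complexes of Dubois-Violette and Henneaux, on $\R^D$ and on all its open subsets. This is a special case of a theorem which applies to any Young symmetry and to any family of invariant cocycle conditions and gauge transformations. The cohomology is built from a local part and from de Rham groups, whose coefficients are read off from the Young diagrams. The formula holds on every affine manifold with linear transition maps. It fails on the torus, and we give the statement which replaces it on an arbitrary affine manifold.
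\end{abstract}

\section{Introduction}

The purpose of this letter is to determine completely the generalized cohomology $H^p_{(k)}=\Ker d^k/\Ima d^{N-k}$ of the $N$-complexes $\Omega_N(\R^D)$ of Dubois-Violette and Henneaux. Their generalized Poincar\'e lemma, announced in \cite{DH1} and proved in \cite{DH2}, settles the degrees $p$ divisible by $N-1$: the cohomology vanishes for $p>0$ and consists of polynomials for $p=0$.

The other degrees are studied in \cite[Section 6]{DH2}, where the cohomology is found to be generically infinite dimensional, but to our knowledge no general formula for it has been given. Bekaert and Boulanger \cite{BB} extended the vanishing theorem to arbitrary diagrams, by imposing several cocycle conditions at once. Olver \cite{Ol} had earlier constructed exact sequences of irreducible tensor fields. These are the projective Bernstein--Gelfand--Gelfand (BGG) complexes, whose cohomology is known to be a twisted de Rham cohomology \cite{CSS,AH,CH}. This covers the degrees divisible by $N-1$ on any domain, but it does not give the other groups $H^p_{(k)}$.

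We first compute $H^p_{(k)}$ for all $N$, $p$ and $k$ and on all open subsets of $\R^D$ (Theorem 1). We then remove every restriction on the diagrams (Theorem 2). This contains the vanishing theorems just quoted, and it shows that the theorem of \cite{DH1} is essentially the only vanishing statement available for any sequence of diagrams (Corollary 2). At the end of the letter we discuss gauge fields and general manifolds.

Two known ideas are used. One is Olver's description of the invariant operators by Pieri's rule, see also \cite{EFW,SW}. The other is the translation of a constant coefficient system into a module, as in \cite{Eh,Pa}. On convex sets, the theorem of Ehrenpreis and Palamodov would reduce our problem to Olver's algebra. Most of our work concerns general domains, where that theorem does not apply. It leads to a computation of local cohomology, related to that of Sam and Snowden \cite[Section 7.4]{SS}, which we carry out directly.

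\section{Definitions}

A {\sl diagram} is a sequence of integers $\lambda=(\lambda_1\geq\dots\geq\lambda_D\geq0)$, the lengths of its rows, and $|\lambda|$ is their sum. We omit final zeros and write $m^n$ for $n$ rows of length $m$. {\sl Whenever a formula produces more than $D$ nonzero rows, the corresponding diagram or equation is discarded.} Let $E^\lambda$ be the irreducible representation of $GL_D$ on contravariant tensors of symmetry $\lambda$, and let $E_\lambda$ be its dual. We write $\lambda\prec\nu$ if
\[
\nu_1\geq\lambda_1\geq\nu_2\geq\lambda_2\geq\dots\geq\nu_D\geq\lambda_D ,
\]
that is, if $\nu$ is obtained from $\lambda$ by adding at most one cell to each column.

Let $A=\R[\partial_1,\dots,\partial_D]$ and $P_\lambda=A\otimes E^\lambda$. Pieri's rule states that
\begin{equation}
P_\lambda=\bigoplus_{\nu\succ\lambda}E^\nu . \label{pieri}
\end{equation}
Thus for $\lambda\prec\mu$ there is a nonzero equivariant $A$-linear map $\phi_\lambda^\mu:P_\mu\to P_\lambda$, unique up to a factor. For $U\subset\R^D$ open, $\Hom_A(P_\lambda,C^\infty(U))$ is the space $\Omega^\lambda(U)$ of smooth covariant tensor fields of symmetry $\lambda$. The transpose of $\phi^\mu_\lambda$ is an operator
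\[
d_\lambda^\mu:\Omega^\lambda(U)\to\Omega^\mu(U),
\]
which takes $|\mu|-|\lambda|$ derivatives and projects on the symmetry $\mu$. We use the following result of Olver \cite[Section 8]{Ol}, which is also proved in \cite[Section 2.1]{SW}.

\begin{lemma}[Olver]
Let $\kappa\prec\lambda\prec\mu$. If $\kappa\prec\mu$, then $\phi_\kappa^\lambda\phi_\lambda^\mu$ is a nonzero multiple of $\phi_\kappa^\mu$. Otherwise it is zero.
\end{lemma}

These operators commute with affine changes of coordinates. They are therefore defined on any {\sl affine manifold} $X$ of dimension $D$, that is, a manifold with an atlas whose transition maps are affine. One calls $X$ {\sl radiant} if the transition maps can be chosen linear \cite{FGH}. Open subsets of $\R^D$, simply connected affine manifolds and Hopf manifolds are radiant. We also denote by $E_\gamma$ the local system of parallel tensor fields of symmetry $\gamma$. For a finite set $\Gamma$ of diagrams we put
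\[
H^j(X;\Gamma)=\bigoplus_{\gamma\in\Gamma}H^j(X;E_\gamma).
\]
For $X$ open in $\R^D$, this is just $H^j_{\rm dR}(X)\otimes\bigoplus_{\gamma\in\Gamma}E_\gamma$.

Let $Y=(Y_p)$ be a sequence of Young diagrams with $|Y_p|=p$ and with at most $N-1$ columns. The $N$-complex of \cite{DH1} is $\Omega_Y(X)=\bigoplus_p\Omega^{Y_p}(X)$. Its differential is, up to irrelevant nonzero factors, $d=d_{Y_p}^{Y_{p+1}}$ if $Y_p\subset Y_{p+1}$, and it is zero otherwise. By Lemma 1, $d^k$ is a nonzero multiple of $d_{Y_p}^{Y_{p+k}}$ if $Y_p\subset\dots\subset Y_{p+k}$ and $Y_p\prec Y_{p+k}$, and it vanishes in all other cases. For $1\leq k\leq N-1$, the group $H^p_{(k)}$ is $\Ker d^k/\Ima d^{N-k}$ in degree $p$.

\section{The cohomology of the $N$-complexes $\Omega_N(X)$}

Put $m=N-1$ and write $p=mn+r$ with $0\leq r<m$. The complex $\Omega_N$ corresponds to the sequence $Y^N_p=(m^n,r)$. Fix $p\leq mD$ and $1\leq k\leq m$, and set
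\[
u=\min(r+k-1,m),\qquad v=\max(r+k-N,0),\qquad w=\min(u,m-1).
\]

Suppose first that $n\geq1$. If $r\geq1$ and $n\leq D-2$, consider the diagrams
\[
\sigma=(m^{n-1},w,r)\ \prec\ \lambda=(m^n,r)\ \prec\ \rho=(m^n,r,v+1),
\]
and let $\mathcal C(X)$ be the space of fields $R\in\Omega^\rho(X)$ such that
\begin{equation}
d_\rho^{(m^n,w+1,v+1)}R=0,\qquad d_\rho^{(m^n,r,v+1,1)}R=0. \label{bianchi}
\end{equation}
If $r=0$ or $n\geq D-1$, put $\mathcal C(X)=0$. In all cases define
\begin{align*}
\Delta&=\{((m-1)^{n-1},a,b):\ r\leq b\leq u\leq a\leq m-1\},\\
\Delta'&=\{((m-1)^{n-1},a,b,c):\ r-1\leq a\leq u-1,\ \ 0\leq c\leq v\leq b\leq r-1\},
\end{align*}
and let $\Delta''$ be the part of $\Delta'$ where $a\leq m-2$.

\begin{theorem}
Let $X$ be an open subset of $\R^D$, or any radiant affine manifold.

(i) For $n\geq1$ there is an exact sequence
\begin{multline*}
0\to H^n(X;\Delta)\oplus H^{n+1}(X;\Delta')\to H^p_{(k)}(\Omega_N(X))\\
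\to\mathcal C(X)\to H^{n+2}(X;\Delta'')\to0,
\end{multline*}
in which the map to $\mathcal C(X)$, when this space is not zero, is $d_\lambda^\rho$.

(ii) For $n\geq1$, the space $H^p_{(k)}(\Omega_N(\R^D))$ vanishes if $r=0$ or $n\geq D-1$. Otherwise it is infinite dimensional,
\[
H^p_{(k)}(\Omega_N(\R^D))\simeq\mathcal C(\R^D)=d_\sigma^\rho\,\Omega^\sigma(\R^D),
\]
and the solutions of $d^kT=0$ are exactly the fields $T=d^{N-k}\alpha+d_\sigma^\lambda\beta$.

(iii) For $n=0$ there is an exact sequence
\[
0\to H^1(X;\Delta_1)\to H^p_{(k)}(\Omega_N(X))\to H^0(X;\Delta_0)\to0,
\]
where $\Delta_1=\{(b,c):0\leq c\leq p+k-N\leq b\leq p-1\}$ and $\Delta_0=\{(b,c):p\leq b\leq w,\ \max(0,p+k-m)\leq c\leq p\}$.
\end{theorem}

The case $r=0$, $X=\R^D$ is the theorem of \cite{DH1}. As an illustration of the other cases, take $N=3$, $p=3$, $k=1$ and $D\geq3$. Then $\sigma=(1,1)$, and $d_\sigma^\rho\beta$ is the gradient of the exterior differential of the 2-form $\beta$. So $H^3_{(1)}(\Omega_3(\R^D))$ is the space of closed 3-forms modulo the constant ones. On an open set $X$ the sequence reads
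\[
0\to\big(H^1_{\rm dR}(X)\otimes E_{(1,1)}\big)\oplus H^2_{\rm dR}(X)\to H^3_{(1)}\to\mathcal C(X)\to H^3_{\rm dR}(X)\to0 .
\]

\section{Generalized Poincar\'e lemma}

Fix any diagram $\lambda$, a finite set $K$ of diagrams $\kappa\prec\lambda$, and a finite set $L$ of diagrams $\mu\succ\lambda$. Either set may be empty. Assume that $\kappa\prec\mu$ holds for no $\kappa\in K$ and $\mu\in L$. By Lemma 1, this is exactly the condition under which one can form
\[
H(X)=\bigcap_{\mu\in L}\Ker d_\lambda^\mu\ \Big/\ \sum_{\kappa\in K}\Ima d_\kappa^\lambda ,
\]
with kernels and images taken in $\Omega^\lambda(X)$. Every group $H^p_{(k)}(\Omega_Y(X))$ is of this form. Put $\Pi=\{\nu:\nu\succ\lambda\}$ and
\begin{align*}
B&=\{\nu\in\Pi:\ \kappa\prec\nu\text{ for some }\kappa\in K\},\\
Z&=\{\nu\in\Pi:\ \mu\subset\nu\text{ for no }\mu\in L\},\qquad S=Z\setminus B.
\end{align*}
For $\nu\in\Pi$, the relation $\kappa\prec\nu$ just means that $\nu_{i+1}\leq\kappa_i$ for all $i<D$. Hence $B$ and $Z$ are {\sl lower sets} of $\Pi$, i.e.\ they are closed under passing to smaller elements of $\Pi$. Our assumption then gives $B\subset Z$.

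The local part of the cohomology is governed by $S$. If $\nu\subset\nu'$ lie in $\Pi$, then $\nu\prec\nu'$, and we normalize $d_\nu^{\nu'}$ by $d_\nu^{\nu'}d_\lambda^\nu=d_\lambda^{\nu'}$. Let $\cH(X)$ be the space of families $(T_\nu)_{\nu\in S}$, with $T_\nu\in\Omega^\nu(X)$, such that whenever $\nu'$ is obtained by adding one cell to $\nu\in S$,
\begin{equation}
d_\nu^{\nu'}T_\nu=T_{\nu'}\ \text{ if }\nu'\in S,\qquad d_\nu^{\nu'}T_\nu=0\ \text{ if }\nu'\notin S. \label{unf}
\end{equation}
We define $\pi:H(X)\to\cH(X)$ by $\pi[T]=(d_\lambda^\nu T)_{\nu\in S}$.

The topological part is governed by the boundary of $B$. For a nonincreasing sequence of integers $\gamma=(\gamma_1,\dots,\gamma_D)$, set $\gamma[0]=\gamma$ and
\[
\gamma[j]=(t,\gamma_1+1,\dots,\gamma_{j-1}+1,\gamma_{j+1},\dots,\gamma_D),\qquad1\leq j\leq D,
\]
where $t$ is any sufficiently large integer. Note that $\gamma[j+1]$ is obtained from $\gamma[j]$ by lengthening row $j+1$. For $1\leq j\leq D-1$ let
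\begin{align*}
\Gamma_j&=\{\gamma:\ \gamma[j]\in B,\ \gamma[j+1]\in\Pi\setminus B\},\\
\Gamma'_j&=\{\gamma:\ \gamma[j]\in B,\ \gamma[j+1]\in S\}.
\end{align*}
Let $\Gamma_D$ be the set of $\gamma$ such that $\gamma[D]\in B$ and $\kappa_D\leq\gamma_D<\lambda_D$ for every $\kappa\in K$ with $\kappa\prec\gamma[D]$. All these are finite sets of diagrams, independent of $t$. The set $\Gamma_D$ is empty unless $\lambda$ has $D$ nonzero rows.

\begin{theorem}
For every radiant affine manifold $X$, in particular for every open subset of $\R^D$, there is an exact sequence
\[
0\to\bigoplus_{j=1}^{D}H^j(X;\Gamma_j)\to H(X)\stackrel{\pi}{\longrightarrow}\cH(X)\to\bigoplus_{j=1}^{D-1}H^{j+1}(X;\Gamma'_j)\to0 .
\]
\end{theorem}

\begin{corollary}
Let $X$ be an open subset of $\R^D$ with the real cohomology of a point. Then $H(X)\simeq\cH(X)$, and the polynomial elements of $\cH(X)$ form the representation $\bigoplus_{\nu\in S}E_\nu$. The space $H(X)$ vanishes if and only if $S$ is empty, and it is finite dimensional if and only if $S$ is finite.
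\end{corollary}

For instance, let $1\leq k\leq\lambda_1$. Take for $L$ the diagrams $\mu\succ\lambda$ with $\mu_1=\lambda_1$ and $|\mu|=|\lambda|+k$, and for $K$ the diagrams $\kappa\prec\lambda$ with $|\kappa|=|\lambda|-(\lambda_1-k+1)$. Both $B$ and $Z$ consist of the $\nu\in\Pi$ in which fewer than $k$ cells have been added below the first row. So $S$ is empty. This is the lemma of Bekaert and Boulanger \cite{BB}, and Theorem 2 gives their groups on any domain.

\begin{corollary}
Let $Y$ be any sequence with at most $N-1$ columns, and suppose that $Y_p$ has fewer than $D$ rows. Then $H^p_{(k)}(\Omega_Y(\R^D))=0$ if and only if $p$ is a positive multiple of $N-1$ and $Y_q=Y^N_q$ for $p+k-N\leq q\leq p+k$.
\end{corollary}

\section{Proofs}

By a {\sl module} we mean a finitely generated $A$-module with a compatible rational action of $GL_D$, and morphisms are equivariant. The center of $GL_D$ makes every module graded. The {\sl free} modules $A\otimes E$, with $E$ a finite dimensional representation, are projective. By Hilbert's syzygy theorem and complete reducibility, every module has a finite free resolution.

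The irreducible representations $E^\gamma$ are indexed by the nonincreasing sequences of $D$ integers, which we call {\sl weights}. Tensoring with powers of the determinant extends (\ref{pieri}) and Lemma 1 to weights. The multiplicity space of $E^\gamma$ in a module $M$ is $M_\gamma=\Hom_{A,GL_D}(P_\gamma,M)$, an exact functor of $M$.

A module $M$ defines a sheaf $\cS(M)$ on any affine manifold $X$. In a chart it is $\Hom_A(M,C^\infty)$, and a transition map acts on $M$ through its linear part. The contravariant functor $\cS$ is left exact, $\cS(P_\lambda)=\Omega^\lambda$, and $\cS(M)$ is fine when $M$ is free. Let $\cP(M)\subset\cS(M)$ be the locally constant subsheaf of polynomial sections, with stalk $\Hom_A(M,\R[x])$. By Taylor's formula, evaluation at $x=0$ identifies this stalk with the graded dual of $M$. Hence $\cP$ is exact. This identification commutes with linear changes of coordinates, so that
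\begin{equation}
\cP(M)=\bigoplus_\gamma E_\gamma\otimes(M_\gamma)^*\qquad\text{if $X$ is radiant.} \label{split}
\end{equation}

The first step is to continue a free resolution to negative degrees.

\begin{lemma}
For every module $M$ there is a bounded complex
\[
G:\qquad\dots\to G_1\to G_0\to G_{-1}\to\dots
\]
of free modules, with finite dimensional homology, whose part in degrees $\geq0$ is a resolution of $M$. Any morphism $M\to M'$ is induced by a morphism $G\to G'$.
\end{lemma}

\pf Write $M^\vee=\Hom_A(M,A)$. Choose finite free resolutions $(G_i)_{i\geq0}$ of $M$ and $\dots\to N_2\to N_1\to M^\vee\to0$ of $M^\vee$. Put $G_{-i}=N_i^\vee$ for $i\geq1$, and join the two parts by $G_0\to M\to M^{\vee\vee}\to N_1^\vee$. The dual complex $G^\vee$ has cohomology $\Ext^i_A(M,A)$ in the degrees $i\geq1$, and zero elsewhere.

For $i\geq1$ this is a torsion module. Its support is a proper algebraic subset of $\mathbb C^D$, invariant under $GL_D(\R)$ and hence under $GL_D(\mathbb C)$. So the support is contained in $\{0\}$. Therefore $G^\vee$ becomes exact after localization at any prime other than $(\partial_1,\dots,\partial_D)$. Being bounded and free, it becomes split exact, and so does $G$. Thus the homology of $G$ is supported at the origin and has finite dimension. For the last assertion, lift $M\to M'$ and $M'^\vee\to M^\vee$ to the resolutions, and dualize the second lift. \qed

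\begin{lemma}
On any affine manifold the functor $\cS$ is exact. For $i\geq1$ one has
\[
H^i(X;\cS(M))\simeq\mathbb H^i(X;\cP(G)),
\]
compatibly with morphisms, where $\mathbb H$ denotes hypercohomology.
\end{lemma}

\pf Let $U$ be a ball in a chart and let $J=C^\infty(U)/\R[x]$. By the Koszul resolution, $\Ext^*_A(\R,J)$ is the cohomology of the smooth de Rham complex of $U$ modulo the polynomial one. It vanishes by the ordinary Poincar\'e lemma, which holds in both complexes. By induction on the dimension, $\Ext_A^*(W,J)=0$ for every finite dimensional graded $A$-module $W$. The spectral sequence
\[
\Ext^a_A(H_b(G),J)\Rightarrow H^{a+b}(\Hom_A(G,J))
\]
now shows that $\Hom_A(G,J)$ is exact. Hence $\cP(G)\to\cS(G)$ is a quasi-isomorphism of complexes of sheaves.

In particular the cohomology sheaf of $\cS(G)$ in degree $i$ is $\cP(H_i(G))$, which is zero for $i\geq1$. So the higher derived functors of $\cS$ vanish on $M$, and $\cS$ is exact. Moreover $\cS(G_0)\to\cS(G_1)\to\cdots$ is a fine resolution of $\cS(M)$. For $i\geq1$, the group $H^i(X;\cS(M))$ is therefore the $i$-th cohomology of the global sections of $\cS(G)$. Since these sheaves are fine, it equals $\mathbb H^i(X;\cS(G))=\mathbb H^i(X;\cP(G))$. \qed

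The second step is to compute the homology of $G$ without constructing $G$. (In degree $-j$, with $0\leq j<D$, it is the $j$-th local cohomology of $M$.) For any weight $\gamma$ one has $\gamma[j]\prec\gamma[j+1]$ and $\gamma[j]\not\prec\gamma[j+2]$. Composition with the maps $\phi$ thus gives a complex
\[
C_\gamma M:\qquad M_{\gamma[0]}\to M_{\gamma[1]}\to\dots\to M_{\gamma[D]}
\]
in degrees $0,\dots,D$, which is an exact functor of $M$. The chain of weights $\gamma[j]$ is that of the resolutions of \cite{Ol,EFW}. For each $\gamma$, we take $t$ large with respect to the finitely many modules involved.

\begin{lemma}
For any weights $\lambda$ and $\gamma$, the complex $C_\gamma P_\lambda$ has one of the following forms:

(a) it is zero;

(b) it consists of an isomorphism between two lines, in consecutive degrees;

(c) it consists of one line, in degree $D$.

\noindent Case (c) occurs if and only if $\lambda\prec\gamma[D]$ and $\gamma_D<\lambda_D$.
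\end{lemma}

\pf By (\ref{pieri}), the term of degree $j$ is a line if $\lambda\prec\gamma[j]$ and is zero otherwise. The relation $\lambda\prec\gamma[j]$ forces $\gamma_i<\lambda_i$ for $i<j$ and $\gamma_i\geq\lambda_i$ for $i>j$. So it holds for at most two values of $j$, which are then consecutive. Assume that it holds for $j$.

If $j=0$, then $\lambda\prec\gamma[1]$. If $j\geq1$ and $\gamma_j\geq\lambda_j$, then $\lambda\prec\gamma[j-1]$, because $\gamma[j-1]$ is obtained by shortening row $j$ to $\gamma_j$. If $1\leq j<D$ and $\gamma_j<\lambda_j$, then $\lambda\prec\gamma[j+1]$, because $\gamma[j+1]$ is obtained by lengthening row $j+1$ to $\gamma_j+1\leq\lambda_j$. In these cases there are two lines, and the map between them is nonzero by Lemma 1. In the remaining case, $j=D$ and $\gamma_D<\lambda_D$, one has $\lambda\not\prec\gamma[D-1]$. \qed

\begin{lemma}
For $0\leq j\leq D-1$ one has $H_{-j}(G)_\gamma\simeq H^j(C_\gamma M)$, compatibly with morphisms.
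\end{lemma}

\pf Consider the cochain complex $\widetilde G=(M\to G_{-1}\to G_{-2}\to\cdots)$, with $M$ in degree 0. One has $H^j(\widetilde G)=H_{-j}(G)$ for $j\geq0$. Let $\mathcal T$ be the total complex of the double complex $C_\gamma\widetilde G$. Since the cohomology of $\widetilde G$ is finite dimensional and $t$ is large, the complexes $\widetilde G_{\gamma[i]}$ are exact for $i\geq1$. Hence the projection $\mathcal T\to\widetilde G_\gamma$ is a quasi-isomorphism.

On the other hand, the kernel of the projection $\mathcal T\to C_\gamma M$ is built from the complexes $C_\gamma G_{-i}$ with $i\geq1$, shifted by $i$. By Lemma 4, it has no cohomology in degrees $\leq D$. So this second projection is an isomorphism on cohomology in degrees $\leq D-1$. \qed

Suppose now that $X$ is radiant. By (\ref{split}), $\cP(G)$ is the sum over $\gamma$ of the local systems $E_\gamma$ tensored with the complexes of vector spaces $(G_\gamma)^*$. All but finitely many of these complexes are exact, hence contractible. Since $H^q(X;E_\gamma)=0$ for $q>D$, Lemmas 3 and 5 give
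\begin{equation}
H^1(X;\cS(M))\simeq\bigoplus_{j=0}^{D-1}\bigoplus_\gamma H^{j+1}(X;E_\gamma)\otimes H^j(C_\gamma M)^*, \label{key}
\end{equation}
compatibly with morphisms.

\medskip

\noindent{\bf Proof of Theorem 2.} By Lemma 1, the submodule of $P_\lambda$ generated by $E^\nu$ is the sum of the $E^{\nu'}$ with $\nu\subset\nu'\in\Pi$. So each lower set $I\subset\Pi$ defines a quotient module $M(I)=\bigoplus_{\nu\in I}E^\nu$ of $P_\lambda$. The cokernel of $\bigoplus_{\mu\in L}P_\mu\to P_\lambda$ is $M(Z)$. By Lemma 1 again, the image of $P_\lambda\to F=\bigoplus_{\kappa\in K}P_\kappa$ is $M(B)$. Define $Q$ and $M(S)=\bigoplus_{\nu\in S}E^\nu$ by the exact sequences
\begin{gather}
0\to M(B)\to F\to Q\to0, \label{s1}\\
0\to M(S)\to M(Z)\to M(B)\to0. \label{s2}
\end{gather}

A linear map $M(S)\to C^\infty$ is a family $(T_\nu)_{\nu\in S}$, and it commutes with the $\partial_i$ if and only if (\ref{unf}) holds. So $\cH(X)$ is the space of sections of $\cS(M(S))$. The sections of $\cS(M(Z))$ are the cocycles, and the coboundaries are the images of the sections of $\cS(F)$.

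Apply the exact functor $\cS$ to (\ref{s1}) and (\ref{s2}). Since $\cS(F)$ is fine, the first sequence identifies the sections of $\cS(M(B))$ modulo coboundaries with $H^1(X;\cS(Q))$. The second one then gives, on any affine manifold, the exact sequence
\begin{multline}
0\to H^1(X;\cS(Q))\to H(X)\stackrel{\pi}{\longrightarrow}\cH(X)\\
\to H^1(X;\cS(M(B)))\to H^1(X;\cS(M(Z))). \label{five}
\end{multline}
We evaluate its terms by (\ref{key}).

For a lower set $I$, the complex $C_\gamma M(I)$ is obtained from $C_\gamma P_\lambda$ by deleting the lines with $\gamma[j]\notin I$. By Lemma 4, for $j\leq D-1$ the space $H^j(C_\gamma M(I))$ is a line if $\gamma[j]\in I$ and $\gamma[j+1]\in\Pi\setminus I$, and it is zero otherwise. For $I=B$ this never happens with $j=0$, because membership in $B$ does not depend on the first row. For $1\leq j\leq D-1$ it happens exactly when $\gamma\in\Gamma_j$.

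Let $\gamma\in\Gamma_j$ with $j\leq D-1$. The map $C_\gamma M(Z)\to C_\gamma M(B)$ is an isomorphism if $\gamma[j+1]\notin Z$, whereas its source is exact if $\gamma[j+1]\in Z$. Thus, by (\ref{key}), the kernel of the last arrow of (\ref{five}) is $\bigoplus_jH^{j+1}(X;\Gamma'_j)$.

It remains to treat $Q$. The complex $C_\gamma F$ has cohomology only in degree $D$. So (\ref{s1}) gives $H^{j-1}(C_\gamma Q)\simeq H^j(C_\gamma M(B))$ for $1\leq j\leq D-1$, and
\[
H^{D-1}(C_\gamma Q)\simeq\Ker\big(H^D(C_\gamma M(B))\to H^D(C_\gamma F)\big).
\]
By Lemma 4, $H^D(C_\gamma M(B))$ is a line if $\gamma[D]\in B$ and $\gamma_D<\lambda_D$, and it is zero otherwise. This line has a nonzero image in $H^D(C_\gamma P_\kappa)$ if and only if $\kappa\prec\gamma[D]$ and $\gamma_D<\kappa_D$. Hence, for every $1\leq j\leq D$, the space $H^{j-1}(C_\gamma Q)$ is a line if $\gamma\in\Gamma_j$ and is zero otherwise. By (\ref{key}), $H^1(X;\cS(Q))\simeq\bigoplus_jH^j(X;\Gamma_j)$. \qed

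\noindent{\bf Proof of Corollary 1.} The outer terms in Theorem 2 vanish. The polynomial elements of $\cH(X)$ are given by (\ref{split}) with $M=M(S)$. If $S$ is finite, all derivatives of high order annihilate $M(S)$, so that every element of $\cH(X)$ is polynomial. \qed

\noindent{\bf Proof of Theorem 1.} Let $n\geq1$ and $\lambda=(m^n,r)$. The set $K$ consists of $Y^N_{p+k-N}=(m^{n-1},u,v)$, and $L$ consists of $\mu=Y^N_{p+k}$. If $r+k\leq m$, then $\mu=(m^n,u+1)$ and $v=0$. Otherwise $\mu=(m^{n+1},v+1)$ and $u=m$. The elements of $\Pi$ are the diagrams
\[
(s,m^{n-1},y,z),\qquad s\geq m\geq y\geq r\geq z\geq0,
\]
and in both cases one finds
\[
B=\{y\leq u,\ z\leq v\},\qquad S=\{y\leq w,\ z>v\}.
\]
This remains true when $\mu$ is discarded, since then $B=\Pi$ and $S$ is empty.

There are only two ways to pass from $B$ to $\Pi\setminus B$ by lengthening a row. The first changes $y\leq u$ into $y'>u$. It requires $u<m$, hence $z=v=0$, and it never ends in $S$. It gives $j=n$ and $\gamma=((m-1)^{n-1},y'-1,y)$. The second changes $z\leq v$ into $z'>v$, and it ends in $S$ exactly when $y\leq m-1$. It gives $j=n+1$ and $\gamma=((m-1)^{n-1},y-1,z'-1,z)$. Therefore $\Gamma_n=\Delta$, $\Gamma_{n+1}=\Delta'$, $\Gamma'_{n+1}=\Delta''$, and the other sets are empty. When $D=n$ or $D=n+1$, the definition of $\Gamma_D$ gives $\Delta$ or $\Delta'$ respectively, and $H^{n+2}(X;\Delta'')=0$.

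The set $S$ is empty if $r=0$ or $n\geq D-1$. Otherwise it is infinite and has the least element $\rho$. Then $M(S)$ is the quotient of $P_\rho$ by the sum of the $E^\nu$ with $\nu\succ\rho$ and $\nu\notin S$. These $\nu$ are those which contain one of the two upper diagrams in (\ref{bianchi}). So $\cH(X)=\mathcal C(X)$, which proves (i).

For (ii), apply Corollary 1 first to the data above. Then apply it to the diagram $\rho$, with $K=\{\sigma\}$ and with $L$ given by (\ref{bianchi}). For these new data, both $B$ and $Z$ equal the set $S$ above. Hence $\mathcal C(\R^D)=d_\sigma^\rho\Omega^\sigma(\R^D)$. Since $\sigma\not\prec\mu$, the fields $d_\sigma^\lambda\beta$ are cocycles, and $d_\lambda^\rho$ maps them onto $\mathcal C(\R^D)$ by Lemma 1. So they represent all classes.

Finally let $n=0$, so that $\Pi=\{(y,z):y\geq p\geq z\geq0\}$. If $p+k\leq m$, then $K$ is empty and $\mu=(p+k)$. Otherwise $K=\{(v)\}$, $B=\{z\leq v\}$ and $\mu=(m,v+1)$. In both cases $S=\Delta_0$, $\Gamma_1=\Delta_1$, and the other sets are empty. As $S$ is finite, (\ref{split}) gives $\cH(X)=H^0(X;\Delta_0)$. This proves (iii). \qed

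\noindent{\bf Proof of Corollary 2.} The condition is sufficient by Theorem 1. Conversely, assume that $S$ is empty, and put $\lambda=Y_p$. The set $K$ is $\{Y_{p+k-N}\}$ if $d^{N-k}\neq0$ and is empty otherwise. Likewise $L$ is $\{Y_{p+k}\}$ or empty. Since $\lambda\in Z=B$, we have $K=\{\kappa\}$.

Choose $i$ with $\kappa_i<\lambda_i$, so that $i<D$. Lengthening row $i+1$ of $\lambda$ to $\kappa_i+1$ gives a minimal element of $\Pi\setminus B=\Pi\setminus Z$. Hence $L=\{\mu\}$ and this element is $\mu$. In particular $i$ is unique. Thus $N-k=\lambda_i-\kappa_i$ and $k=\kappa_i+1-\lambda_{i+1}$, and adding these equalities gives $\lambda_i-\lambda_{i+1}=N-1$. So $\lambda=((N-1)^i)$. The diagrams between $\kappa$ and $\mu$ are nested, and they are therefore those of $Y^N$. \qed

\section{Higher spin gauge fields}

Consider a gauge field $h\in\Omega^\lambda(X)$, where $\lambda$ is nonempty and has fewer than $D$ rows. Its gauge transformations are the $d_\kappa^\lambda\epsilon$, where $\kappa$ is obtained by removing one cell from $\lambda$. Its curvature is $d_\lambda^\mu h$ with $\mu=(\lambda_1,\lambda_1,\lambda_2,\dots,\lambda_{D-1})$. The Bianchi identities are given by the operators which add one cell to $\mu$ below the first row. For $1\leq j\leq D-1$ put
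\[
\Theta_j=\{(\lambda_1-1,\dots,\lambda_j-1,b,\lambda_{j+1},\dots,\lambda_{D-1}):\ \lambda_{j+1}\leq b<\lambda_j\}.
\]
On any radiant $X$ one has
\begin{align*}
\frac{\text{fields with zero curvature}}{\text{pure gauge fields}}&\simeq\bigoplus_jH^j(X;\Theta_j),\\[1mm]
\frac{\text{solutions of the Bianchi identities}}{\text{curvatures}}&\simeq\bigoplus_jH^{j+1}(X;\Theta_j).
\end{align*}

Indeed, let $\Lambda$ be the set of diagrams $(s,\lambda_1,\dots,\lambda_{D-1})$ with $s\geq\lambda_1$. In the first problem $B=Z=\Pi\setminus\Lambda$ and $\Gamma_j=\Theta_j$. In the second one, whose central diagram is $\mu$, one has $B=Z=\Lambda$ and $\Gamma_{j+1}=\Theta_j$. Both formulas thus follow from Theorem 2.

For a symmetric field only $j=1$ contributes, and the coefficients are the Killing tensors, as the BGG complex predicts. For a nonrectangular diagram several degrees contribute at once. Thus for $\lambda=(2,1)$ and $X$ open in $\R^D$, the fields with zero curvature are classified by
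\[
\big(H^1_{\rm dR}(X)\otimes E_{(1,1,1)}\big)\oplus\big(H^2_{\rm dR}(X)\otimes E_{(1)}\big).
\]
Charges of such fields on Minkowski space with regions removed are studied in \cite{HLH}. Traceless analogs of the $\Theta_j$ label the potentials in the unfolded formulation of \cite{Sk}.

\section{The case of an arbitrary manifold}

On a manifold with a linear connection $\nabla$, one obtains an operator $d_\nabla$ by replacing $\partial$ with $\nabla$ \cite{DH1}. The next remark shows that affine manifolds are the most general setting for our problem.

\begin{lemma}
Let $N\geq3$ and $D\geq2$. Then $d_\nabla^N=0$ on $\Omega_N(X)$ if and only if $\nabla$ is flat and torsion free, i.e.\ defines an affine structure.
\end{lemma}

\pf Only the necessity needs proof. Let $f$ be a function and let $a,b$ be tangent vectors at $x$. Denote by $f_i$ the value of $\nabla^{m+1}f$ when slot $i$ contains $a$ and all the other slots contain $b$. The equation $d_\nabla^Nf=0$ says that the covariant derivative of the symmetric part of $\nabla^mf$ is symmetric. Hence
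\[
0=mf_1-\sum_{i=2}^{m+1}f_i=\sum_{i=1}^m(m+1-i)(f_i-f_{i+1}).
\]
Choose a function $g$ with $g(x)=0$ and $dg(x)=\xi$. For $f=g^m/m!$, the Ricci identity gives $f_i-f_{i+1}=-\xi(\tau(a,b))\,\xi(b)^{m-1}$, where $\tau$ is the torsion. So $\tau=0$. For $f=g^{m-1}/(m-1)!$, it then gives $f_i-f_{i+1}=-(m-i)\,\xi(R(a,b)b)\,\xi(b)^{m-2}$, where $R$ is the curvature. Since $m\geq2$, we get $R(a,b)b=0$. So $R$ is antisymmetric in its three arguments, and it vanishes by the first Bianchi identity. \qed

Theorems 1 and 2 do not extend unchanged to all affine manifolds. Take the torus $X=\R^2/\mathbb Z^2$, with $N=3$, $p=3$ and $k=1$. By means of the area form, the relevant sequence becomes
\[
\text{1-forms}\longrightarrow\text{1-forms}\longrightarrow\text{2-forms}.
\]
The first arrow sends $\xi$ to the differential of the function $\partial_1\xi_2-\partial_2\xi_1$, and the second is the exterior differential. Every function of mean zero has the form $\partial_1\xi_2-\partial_2\xi_1$. So $H^3_{(1)}=H^1_{\rm dR}(X)$ has dimension 2, whereas the formula of Theorem 1 would give dimension $2+1$. The correct general statement is the following one.

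\begin{theorem}
Given $\lambda$, $K$ and $L$, there are bounded complexes $\cL_Q$, $\cL_B$, $\cL_Z$ of finite dimensional representations of the affine group, and a morphism $\cL_B\to\cL_Z$, with the following property. On every affine manifold $X$, the associated complexes of local systems give an exact sequence
\[
0\to\mathbb H^1(X;\cL_Q)\to H(X)\stackrel{\pi}{\longrightarrow}\cH(X)\to\mathbb H^1(X;\cL_B)\to\mathbb H^1(X;\cL_Z).
\]
Moreover
\[
\dim\Ker\pi\leq\sum_{j=1}^D\dim H^j(X;\Gamma_j),\qquad\dim{\rm Coker}\,\pi\leq\sum_{j=1}^{D-1}\dim H^{j+1}(X;\Gamma_j).
\]
In particular, both are finite if $X$ has the homotopy type of a finite complex.
\end{theorem}

\pf Let $G$ be the complex of Lemma 2 for one of the modules $Q$, $M(B)$, $M(Z)$. Its part $G^{>e}$ of degree larger than $e$, for the grading by the center, is a complex of submodules of finite codimension. It is exact if $e$ is large. Fix one such $e$ for the three modules, and put $\cL=\Hom_A(G/G^{>e},\R[x])$. The associated complex of local systems is quasi-isomorphic to $\cP(G)$. The exact sequence now follows from (\ref{five}) and Lemma 3.

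The hypercohomology spectral sequence bounds $\dim\mathbb H^1(X;\cP(G))$ by the sum over $0\leq j\leq D-1$ of the dimensions of $H^{j+1}(X;\cP(H_{-j}(G)))$. Each module $H_{-j}(G)$ has a finite filtration whose quotients are representations $E^\gamma$ annihilated by the $\partial_i$, and for these $\cP(E^\gamma)=E_\gamma$. Their multiplicities are given by Lemma 5, and they were computed for $Q$ and $M(B)$ in the proof of Theorem 2. The two bounds follow. \qed

Thus the kernel and the cokernel of $\pi$ always depend only on the homotopy type of $X$ and on its affine holonomy. We have reduced them to twisted de Rham groups in the radiant case only. In general they involve the differentials of the spectral sequence, which are already nonzero for the torus.

\begin{thebibliography}{99}

\bibitem{DH1} M. Dubois-Violette, M. Henneaux, Generalized cohomology for irreducible tensor fields of mixed Young symmetry type, Lett. Math. Phys. {\bf 49} (1999) 245--252; math/9907135.

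\bibitem{DH2} M. Dubois-Violette, M. Henneaux, Tensor fields of mixed Young symmetry type and $N$-complexes, Commun. Math. Phys. {\bf 226} (2002) 393--418; math/0110088.

\bibitem{BB} X. Bekaert, N. Boulanger, Tensor gauge fields in arbitrary representations of $GL(D,\R)$: duality and Poincar\'e lemma, Commun. Math. Phys. {\bf 245} (2004) 27--67; hep-th/0208058.

\bibitem{Ol} P. J. Olver, Differential hyperforms I, University of Minnesota Mathematics Report 82-101.

\bibitem{CSS} A. \v Cap, J. Slov\'ak, V. Sou\v cek, Bernstein--Gelfand--Gelfand sequences, Ann. of Math. {\bf 154} (2001) 97--113.

\bibitem{AH} D. N. Arnold, K. Hu, Complexes from complexes, Found. Comput. Math. {\bf 21} (2021) 1739--1774.

\bibitem{CH} A. \v Cap, K. Hu, BGG sequences with weak regularity and applications, Found. Comput. Math. {\bf 24} (2024) 1145--1184.

\bibitem{EFW} D. Eisenbud, G. Fl\o ystad, J. Weyman, The existence of equivariant pure free resolutions, Ann. Inst. Fourier {\bf 61} (2011) 905--926.

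\bibitem{SW} S. V Sam, J. Weyman, Pieri resolutions for classical groups, J. Algebra {\bf 329} (2011) 222--259; arXiv:0907.4505.

\bibitem{Eh} L. Ehrenpreis, {\sl Fourier Analysis in Several Complex Variables}, Wiley, 1970.

\bibitem{Pa} V. P. Palamodov, {\sl Linear Differential Operators with Constant Coefficients}, Springer, 1970.

\bibitem{SS} S. V Sam, A. Snowden, GL-equivariant modules over polynomial rings in infinitely many variables, Trans. Amer. Math. Soc. {\bf 368} (2016) 1097--1158; arXiv:1206.2233.

\bibitem{FGH} D. Fried, W. Goldman, M. W. Hirsch, Affine manifolds with nilpotent holonomy, Comment. Math. Helv. {\bf 56} (1981) 487--523.

\bibitem{HLH} C. Hull, U. Lindstr\"om, M. L. Vel\'asquez Cotini Hutt, Gauge-invariant charges of the dual graviton, arXiv:2412.10503.

\bibitem{Sk} E. D. Skvortsov, Mixed-symmetry massless fields in Minkowski space unfolded, JHEP {\bf 07} (2008) 004.

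\end{thebibliography}

\end{document}
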